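# Optimal randomized rates for expectations of degenerate diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute $\mathbb Ef(X_T)$ with root mean square error $\varepsilon$, where $X$ is a $d$-dimensional diffusion with $C^s$ coefficients and $f\in C^r$. We assume no ellipticity and no bracket condition. Our algorithm uses $\varepsilon^{-2d/(2r+d)-\delta}$ function values, and this exponent is optimal. For $d\ge2$ its total cost is $\varepsilon^{-(2d+8/s)/(2r+d)-\delta}$. For smooth coefficients the total cost has the optimal exponent in every dimension. By comparison, the known bounds for regression-based control variates have exponent above $7/4$.

## 1. Problem and results

Let
$$dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0\in\mathbb R^d,$$
where $W$ is an $m$-dimensional Brownian motion. We want to compute $I=\mathbb Ef(X_T)$ from point values of $\mu,\sigma,f$.

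For $a>0$, the space $C^a$ consists of functions with bounded derivatives up to order $\lceil a\rceil-1$, the highest being Hölder with exponent $a+1-\lceil a\rceil$. Fix $\Lambda>0$ and $\kappa\ge1$. The class $\mathcal F(r,s)$ consists of the triples for which $\mu,\sigma$ are $\Lambda$-Lipschitz and, on $[-R,R]^d$ for every $R\ge1$,
$$\|\mu\|_{C^s},\ \|\sigma\|_{C^s},\ \|f\|_{C^r}\le\Lambda R^\kappa .$$

*Error* means worst-case root mean square error over this class. *Total cost* counts function evaluations, uniform random numbers and real-number operations (arithmetic, comparisons, rounding, elementary functions, memory access). Except in part (b) of Theorem 1, all precomputation that depends on $\varepsilon$ is charged.

### Previous results

* Multilevel Monte Carlo [8] costs $\varepsilon^{-2}$ at best.
* Belomestny, Häfner, Nagapetyan and Urusov [3, Theorem 6.1] assume $C^6$ data and regression functions of smoothness $s=p+1$. Their cost exponent tends to $(11d+14s)/(2d+8s)>7/4$ as their tail parameter $\nu\to\infty$. The stratified version [4] has the same limit $7/4$ for large smoothness.
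* For deterministic algorithms and $r\le s$, Müller-Gronbach, Ritter and Yaroslavtseva [16] identified the optimal exponent as $d/r$. The explicit algorithm of Müller-Gronbach and Yaroslavtseva [17] attains total cost $\varepsilon^{-d/r-\delta}$ under uniform ellipticity, for $r\le(\lfloor s/2\rfloor-1)\,2d/(d+2)$.
* For integration against a *known* density, Bakhvalov [1] proved that the randomized complexity is $\varepsilon^{-2d/(2r+d)}$. Related results for perturbations of the heat equation appear in [14, 18].

I know of no earlier result attaining Bakhvalov's exponent for general diffusions.

### New results

Put $d_*=d+4/s$, except that $d_*=3r/(r+s-2)$ when $d=1$ and $2r>s+4$.

**Theorem 1.** *Let $0<r\le s$, $r(s-2)\ge2$ and $\delta>0$. The following hold on $\mathcal F(r,s)$ for error $\varepsilon\to0$.*

*(a) There is a randomized algorithm with*
$$O\big(\varepsilon^{-\frac{2d}{2r+d}-\delta}\big)\ \text{evaluations}\qquad\text{and total cost}\qquad O\big(\varepsilon^{-\frac{2d_*}{2r+d}-\delta}\big).$$

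*(b) If precomputation that is independent of the input is free, total cost $O(\varepsilon^{-2d/(2r+d)-\delta})$ suffices.*

*(c) There is a deterministic algorithm with total cost $O(\varepsilon^{-d_*/r-\delta})$.*

*(d) Randomized algorithms need $\Omega(\varepsilon^{-2d/(2r+d)})$ evaluations, and deterministic ones need $\Omega(\varepsilon^{-d/r})$. This holds even for one fixed linear equation.*

Parts (a)–(c) are the contribution. Part (d) is Bakhvalov's argument. Taking $s$ large gives a sharp statement with all work counted.

**Corollary 2.** *Let $\mu,\sigma$ be Lipschitz and smooth, with derivatives of polynomial growth. For every $r>0$ and $\delta>0$, total cost $O(\varepsilon^{-2d/(2r+d)-\delta})$ suffices with randomization, and $O(\varepsilon^{-d/r-\delta})$ suffices without it. Neither $2d/(2r+d)$ nor $d/r$ can be lowered in general.*

The cost exponent in (a) is below $2$ in every dimension and tends to $0$ as $r=s\to\infty$. It is below the deterministic barrier $d/r$ whenever $d\ge3$, and for $d=2$ throughout the range of [17]. Some values for $r=s$:

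| $d$ | $s$ | [3] | deterministic barrier | total cost in (a) | lower bound |
|---|---|---|---|---|---|
| 5 | 6 | 2.40 | 0.833 | 0.667 | 0.588 |
| 10 | 6 | 2.85 | 1.667 | 0.970 | 0.909 |
| 10 | 40 | 1.97 | 0.250 | 0.224 | 0.222 |

I do not know whether $d_*$ can be replaced by $d$ in (a) for finite $s$. The results are asymptotic, and the constants grow quickly as $\delta\to0$.

### Method

Over a short time, the solution is close to a composition of flows along Lie brackets. The random flow times have a smooth joint density, however degenerate the equation is. We expand this density in tensor products and the flow times in digits. This applies the transition operator on a whole grid in almost linear time, with a time step that does not depend on the grid. The resulting solver computes the main part of each level of a multilevel sum, and Monte Carlo estimates only the remainders.

Several ingredients have precedents:

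* separation of the main part [1] and multilevel sums [8, 9];
* signature expansions [13, 15];
* factorization along one-parameter subgroups [6];
* repeated composition of flows on a grid [19];
* numerical evaluation of perturbation series [2, 18].

## 2. A multilevel decomposition

### Conventions

We may assume $x_0=0$ and $T=1$. It suffices to obtain error $C\varepsilon$ for small $\varepsilon$. Constants $C$ never depend on $\varepsilon$ or on the input.

Fix a small $\eta>0$ and let $\lambda$ be the least power of two with $\lambda\ge\varepsilon^{-\eta}$. Write $x\preceq y$ if $x\le C\lambda^cy$, **where $c$ depends only on $d,r,s,\kappa$**. At the end we choose $\eta$ so that $c\eta\le\delta$. The scales $K,M,N$ are powers of two, bounded by a fixed power of $\lambda$.

An error is *negligible* if, for any prescribed $A$, it is $O(\lambda^{-A})$ once the orders of the approximations involved are large enough. These orders do not depend on $\varepsilon$. They affect $C$ but not $c$. Each construction fixes its own orders first and then prescribes the accuracy of its subroutines.

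### Localization

Take a smooth cutoff $\chi$ supported in $(-\frac12,\frac12)^d$ and equal to $1$ on $[-\frac14,\frac14]^d$. Replace the data by the periodic extensions of
$$\lambda^{-1}\chi(x)\mu(\lambda x),\qquad \lambda^{-1}\chi(x)\sigma(\lambda x),\qquad \chi(x)f(\lambda x).$$
The new solution equals $X/\lambda$ until it leaves $[-\frac14,\frac14]^d$. It leaves before time $1$ with probability $O(\lambda^{-n})$ for every $n$. By Cauchy–Schwarz, $I$ changes negligibly.

We therefore work on the torus $\mathbb R^d/\mathbb Z^d$, lifting flows to $\mathbb R^d$. With $H=\lambda^{s+\kappa}$,
$$\|\mu\|_{C^1}+\|\sigma\|_{C^1}\le C,\qquad \|\mu\|_{C^s}+\|\sigma\|_{C^s}+\|f\|_{C^r}\le CH .$$

### Interpolation

Fix an explicit $\zeta\in C_c^\infty$ whose integer translates sum to $1$. Put
$$g_K(x)=\sum_{j\in\mathbb Z^d}\zeta(Kx-j)\,\pi_j(x),$$
where $\pi_j$ is the tensor-product polynomial interpolating $g$ on $(j+\{0,\dots,\lceil s\rceil\}^d)/K$. Any fixed derivative of $g_K$ at a point takes $O(1)$ operations and $O(1)$ values of $g$ on $K^{-1}\mathbb Z^d$.

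The construction is local and reproduces polynomials of degree at most $s$. Let $0<a\le s$, and let $q_x$ be the Taylor polynomial of $g$ at $x$ of degree $\lceil a\rceil-1$. Then
$$|\partial^\alpha(g_K-q_x)(x)|\le C_\alpha K^{|\alpha|-a}\|g\|_{C^a}.\tag{1}$$
In particular, for $g\in\{\mu,\sigma\}$ we have $\|g_K\|_\infty\le C$ and
$$\|\partial^\alpha g_K\|_\infty\le C_\alpha K^{|\alpha|-1}\ \ (|\alpha|\ge1),\qquad \|\partial^\alpha g_K\|_\infty\le C_\alpha HK^{|\alpha|-2}\ \ (|\alpha|\ge2).\tag{2}$$

Let $L^K$, $P^K_t$ and $\phi^K_t$ be the generator, semigroup and stochastic flow of $(\mu_K,\sigma_K)$. Put $I_K=P_1^Kf_K(0)$.

Gronwall's lemma gives $\|X_1-\phi_1^K(0)\|_{L^2(\mathbb P)}\le CHK^{-s}$. Also $f$ is $\min(r,1)$-Hölder with constant $CH$, and $\|f-f_K\|_\infty\le CHK^{-r}$. Hence
$$|I-I_K|\le CH^2K^{-r}.\tag{3}$$

For a smooth vector field $V$, integration by parts on the torus gives
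$$\int v\sum_{i,j}V^iV^j\partial_{ij}v=-\int(V\cdot\nabla v+v\operatorname{div}V)^2+\frac12\int v^2\big((\operatorname{div}V)^2+\operatorname{tr}((DV)^2)\big).$$
Apply this to the columns of $\sigma_K$, integrate the drift term by parts, and use (2). In the $L^2$ norm of the torus,
$$\langle v,L^Kv\rangle\le C\|v\|_2^2,\qquad \|P_t^Kv\|_2\le e^{Ct}\|v\|_2.\tag{4}$$

### Sizes

Let $g$ be a smooth, possibly random, function. At scale $K$, we say that

* $g$ has *size* $\gamma$ if $\sup_x\|\partial^\alpha g(x)\|_{L^2(\mathbb P)}\le C_\alpha\gamma K^{|\alpha|}$ for all $\alpha$;
* $g$ has *2-size* $\gamma$ if this holds with $K^{(|\alpha|-2)_+}$ in place of $K^{|\alpha|}$;
* a second-order operator has size $\beta$ if its coefficients do.

Size $\gamma$ implies 2-size $K^2\gamma$. An operator of size $\beta$ maps a function of 2-size $\gamma$ to one of size $\beta\gamma$.

If a deterministic $g$ has size $\gamma$ at scale $K$, then for every $n>d$,
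$$\sum_{|\xi|_\infty>\lambda K}|\hat g(\xi)|\le C_n\gamma(\lambda K)^d\lambda^{-n}.\tag{5}$$

**Lemma 3.** *Let $M\le K$ and $t\le1$, and let $g$ be independent of $\phi=\phi_t^M$. If $g$ has size $\gamma$ at scale $K$, so has $g\circ\phi$. If $g$ has 2-size $\gamma$, then $g\circ\phi$ has 2-size $H\gamma$. The same bounds hold for $P_t^Mg$.*

*Proof.* The flow is smooth, and its derivatives solve the formally differentiated equations [12]. These equations are linear in $\partial^\alpha\phi$, with bounded coefficients. Their inhomogeneous terms have the form
$$D^nV(\phi)[\partial^{\alpha_1}\phi,\dots,\partial^{\alpha_n}\phi],$$
where $V$ is $\mu_M$ or a column of $\sigma_M$, $n\ge2$, $\alpha_i\ne0$ and $\sum\alpha_i=\alpha$.

Use induction on $|\alpha|$ with (2) and the Burkholder–Davis–Gundy and Gronwall inequalities. Every $L^p(\mathbb P)$ norm of $\partial^\alpha\phi(x)$ is then at most $CK^{|\alpha|-1}$ for $|\alpha|\ge1$, and at most $CHK^{|\alpha|-2}$ for $|\alpha|\ge2$.

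Now $\partial^\alpha(g\circ\phi)$ is a sum of terms of the same form, with $g$ in place of $V$ and $n\ge1$. Condition on $\phi$. In the first case each term is bounded by $C\gamma K^nK^{|\alpha|-n}$. In the second case, for $|\alpha|\ge2$, the bound is $C\gamma HK^{|\alpha|-2}$ if $n=1$ and $C\gamma K^{n-2}K^{|\alpha|-n}$ if $n\ge2$. The case $|\alpha|\le1$ is immediate. ∎

Put $F_K=f_K-f_{K/2}$ and $B_K=L^K-L^{K/2}$. By (1), at scale $K$:

* $L^{K'}-L^M$ has size $HM^{-s}$ for $M\le K'\le K$;
* $F_K$ has size $HK^{-r}$;
* $f_{K/2}-f_M$ has 2-size $HK^{s-r}M^{2-s}$ for $M\le K/2$, and $f_{K/2}$ has 2-size $HK^{s-r}$.

For the last item, $F_{K'}$ has 2-size $H(K')^{2-r}\le HK^{s-r}(K')^{2-s}$. Sum this over dyadic $K'$, using $s>2$.

### Duhamel terms

A *term at scale $K$* is a number
$$[P^{M_0}\mathcal B_1P^{M_1}\cdots\mathcal B_nP^{M_n}g]=\int\big(P^{M_0}_{t_0}\mathcal B_1P^{M_1}_{t_1}\cdots\mathcal B_nP^{M_n}_{t_n}g\big)(0)\,dt_1\cdots dt_n,$$
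integrated over $t_i\ge0$ with $t_0+\dots+t_n=1$. Each $\mathcal B_i$ is a difference of two generators $L^M$, and $g$ is some $f_M$ or a difference of two such functions. All scales involved are at most $K$.

If $n=0$, the *weight* of the term is the size of $g$. If $n\ge1$, the weight is
$$\gamma K^{2n-2}\beta_1\cdots\beta_n,$$
where $g$ has 2-size $\gamma$ and $\mathcal B_i$ has size $\beta_i$.

Duhamel's formula allows the following replacement inside any term:
$$P^{K'}=P^M+P^{K'}(L^{K'}-L^M)P^M.\tag{6}$$
For $M\le K/2$, define the main part of level $K$ by
$$J_{K,M}=[P^MF_K]+[P^MB_KP^Mf_M].$$

**Lemma 4.** *The difference $I_K-I_{K/2}$ is a sum of two terms of weight at most $H^2K^{-r}$. The remainder $I_K-I_{K/2}-J_{K,M}$ is a sum of four terms of weight at most $H^3K^{2-r}M^{-s}$.*

*Proof.* By (6),
$$I_K-I_{K/2}=[P^KF_K]+[P^KB_KP^{K/2}f_{K/2}].$$
Applying (6) three more times shows that the remainder equals
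$$\begin{aligned}&[P^K(L^K-L^M)P^MF_K]+[P^K(L^K-L^M)P^MB_KP^{K/2}f_{K/2}]\\&\quad+[P^MB_KP^{K/2}(L^{K/2}-L^M)P^Mf_{K/2}]+[P^MB_KP^M(f_{K/2}-f_M)].\end{aligned}$$
Insert the sizes listed above. For the last term also use $M^2\le K^2$. ∎

## 3. One time step as a product of flows

Give the letter $e_0$ degree $2$ and the letters $e_1,\dots,e_m$ degree $1$. Fix an order $k\ge2$. Let $\mathcal A$ be the free associative algebra on these letters, modulo words of degree greater than $k$. Let $\mathfrak g\subset\mathcal A$ be the Lie algebra they generate, and let $G=\exp\mathfrak g$.

Extend the letters to a basis $e_0,\dots,e_D$ of $\mathfrak g$ by iterated brackets, ordered by length. Let $w_i$ be the degree of $e_i$.

We use the standard Malcev coordinates [5, §1.2]. The map
$$z\mapsto e^{z_0e_0}\cdots e^{z_De_D}$$
is a polynomial bijection onto $G$ with polynomial inverse. It takes Lebesgue measure to Haar measure, which is bi-invariant. The left-invariant field of $e_i$ has the form $E_i=\partial_i+\sum_{j>i}q_{ij}\partial_j$ with polynomials $q_{ij}$. The coordinate $z_0$ is additive under multiplication.

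The truncated signature is the $G$-valued solution of
$$dS_t=S_te_0\,dt+\sum_{i=1}^mS_te_i\circ dW^i_t,\qquad S_0=1.$$
Write
$$S_t=e^{te_0}\,e^{t^{w_1/2}Z_1e_1}\cdots e^{t^{w_D/2}Z_De_D}.\tag{7}$$
By Brownian scaling, the law of $Z\in\mathbb R^D$ does not depend on $t$. It has all moments and does not depend on the input.

**Lemma 5.** *$Z$ has a smooth density $p$, and $|\partial^\beta p(z)|\le C_\beta(1+|z|)^{c_0|\beta|}$ for some $c_0=c_0(m,k)\ge1$.*

*Proof.* Let $\nu=\int_0^\infty\mathbb P(S_t\in\cdot)\,dt$. By Dynkin's formula,
$$\Big(-E_0+\tfrac12\sum_{i=1}^mE_i^2\Big)\nu=0\quad\text{on }\{z_0>0\}.$$
The fields $E_0,\dots,E_m$ generate $\mathfrak g$. By Hörmander's theorem [10], every distributional solution of this equation is smooth. So $\nu$ has a smooth density $\bar p$ on this set. By continuity in $t$, the density of $Z$ is $p=\bar p(1,\cdot)$.

Fix a bounded neighbourhood $O\subset\{|z_0|<\frac12\}$ of the identity, and let $E$ be a product of the $E_i$. The closed graph theorem gives $|Ev(1)|\le C\|v\|_{L^1(O)}$ for all integrable solutions $v$ on $O$.

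Apply this to $v=\bar p(y\,\cdot)$ with $z_0(y)=1$. We have $\nu(yO)\le\nu\{\frac12<z_0<\frac32\}=1$, so $|E\bar p(y)|\le C$.

Finally, the triangular form of the $E_i$ shows that $\partial^\beta$ is a combination of such products, with polynomial coefficients of degree at most $c_0|\beta|$. ∎

Let $\theta=\theta(m,k)\in(0,\frac1{2D+1}]$ be small. Put
$$b=\lceil\lambda^\theta\rceil,\qquad \rho=\lceil b^{1/(2c_0)}\rceil,\qquad Q=[-\rho,\rho)^D.$$
Then $\mathbb P(Z\notin Q)$ is negligible. Split $Q$ into $O(b^{2D})$ cubes of side $1/b$.

**Lemma 6.** *At cost $O(\lambda^2)$ one can compute a function $\tilde p$ that vanishes outside $Q$, is a polynomial of fixed degree on each cube, and has $\|p-\tilde p\|_{L^1}$ negligible. One can then sample, at cost $O(\lambda)$, a vector $\tilde Z\in Q$ whose law is at negligible total variation distance from that of $Z$.*

*Proof.* On each cube use the Taylor polynomial of $p$ of degree $n-1$ at the lower corner $y$. By Lemma 5 the uniform error on $Q$ is $O(b^{-n/2})$, which is negligible. It remains to compute each of the $O(\lambda)$ numbers $\partial^\beta p(y)$ with negligible error at cost $O(\lambda)$.

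Take $\varphi\in C_c^\infty(\mathbb R^D)$ with integral $1$ and sufficiently many vanishing moments. By Lemma 5, $\partial^\beta p(y)$ differs negligibly from
$$b^{D+|\beta|}\,\mathbb E\,(\partial^\beta\varphi)(b(y-Z)).$$
Here $Z$ is a polynomial in $S_1$, and $S-1$ solves an affine SDE in $\mathcal A$. Localize this SDE as in Section 2, with $b$ in place of $\lambda$. The new coefficients have all derivatives bounded by constants. The new test function has size $b^{D+|\beta|}$ at scale $b^{c_1}$. The exponents $c_1,c_2,c_3$ in this proof depend only on $m,k$.

Let $L$ be the generator of the localized SDE and $u$ the solution of its Kolmogorov equation. Let $\Pi$ be Fourier truncation at degree $b^{c_1+1}$, and put $\mathsf G=\Pi L\Pi$. Then
$$(\Pi u)'=\mathsf G\,\Pi u+\Pi L(u-\Pi u).$$
The last summand is negligible by Lemma 3 and (5), and $\|e^{t\mathsf G}\|\le e^{Ct}$ by (4). So it suffices to compute $e^{\mathsf G}\Pi u(0)$.

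The matrix $\mathsf G$ has dimension and norm $O(b^{c_2})$. Its entries and the initial Fourier coefficients are given by the trapezoidal rule with negligible error. Then $b^{c_2+1}$ Taylor steps of fixed high order compute the exponential with negligible error. The cost is $O(b^{c_3})$, which is $O(\lambda)$ if $\theta\le1/c_3$.

To sample, apply rejection sampling to the bounded function $\max(\tilde p,0)$, with uniform proposals on $Q$. The acceptance probability is at least $C^{-1}\rho^{-D}\ge C^{-1}\lambda^{-1/2}$. Return $0$ after $\lambda$ failures, an event of negligible probability. ∎

Now fix a scale $M$ and put
$$\tau=\lambda^{-4}M^{-2}.$$
Let $V_0,\dots,V_m$ be the Stratonovich fields of $(\mu_M,\sigma_M)$. Let $\Gamma$ be the linear map that sends a word $e_{i_1}\cdots e_{i_n}$ of degree at most $k$ to the operator $V_{i_1}\cdots V_{i_n}$. Then $V_i=\Gamma(e_i)$ is a vector field for every $i\le D$. For $0<t\le\tau$ define
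$$\psi_i(z)=\exp(z\,t^{w_i/2}V_i),\qquad \Psi_z=\psi_D(z_D)\circ\dots\circ\psi_1(z_1)\circ\psi_0(1).$$

**Lemma 7.** *For $|z|\le\lambda$ and $|\alpha|\ge1$ we have $\|\partial_x^\alpha\psi_i(z)\|_\infty\le C_\alpha M^{|\alpha|-1}$. A value of $\psi_i(z)$ can be computed with negligible error at cost $O(1)$. Moreover,*
$$\sup_x\big\|\mathbf 1_{\{Z\in Q\}}\big(\phi_t^M(x)-\Psi_Z(x)\big)\big\|_{L^2(\mathbb P)}\le C\lambda^{-k}.$$

*Proof.* Rescale space by $M$ and time by $M^2$. By (2), the rescaled fields and all their derivatives are bounded by constants. The map $\psi_i(z)$ becomes a flow for a time of modulus at most $\lambda\cdot\lambda^{-2w_i}\le\lambda^{-w_i}$. This gives the derivative bounds. A Taylor polynomial in time of fixed high order computes the flow.

The stochastic Taylor formula [11, Ch. 5; 15] states that, for such fields and $t'\le1$, the solution at time $t'$ differs from $\Gamma(S_{t'})\mathrm{id}$ by $O((t')^{(k+1)/2})$ in $L^2(\mathbb P)$. Here $t'=M^2t\le\lambda^{-4}$.

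On $\{Z\in Q\}$, expand $\Psi_Z$ in its flow times up to weighted degree $k$. By (7), the result is the same expression $\Gamma(S_{t'})\mathrm{id}$. The remainder is $O(\lambda^{-k-1})$. ∎

## 4. Fast deterministic propagation

Let $T(\cdot)$ be any operator semigroup, and let $b\ge2$, $\ell\ge1$ and $a\ge0$ be integers. Writing $n$ in base $b$ gives
$$\sum_{n=0}^{b^\ell-1}(nh)^aT(nh)=\sum_{a_0+\dots+a_{\ell-1}=a}\binom{a}{a_0,\dots,a_{\ell-1}}\prod_{j=0}^{\ell-1}\ \sum_{i=0}^{b-1}(ib^jh)^{a_j}\,T(ib^jh).\tag{8}$$
For fixed $a$ and $\ell$, the right side takes only $O(b)$ applications of the semigroup.

Fix $M\le K$ and write $P_t=P_t^M$. Let $\mathcal T$ be the space of trigonometric polynomials with frequencies $|\xi|_\infty\le\lambda K$. Let $\Pi$ be the orthogonal projection onto $\mathcal T$.

**Proposition 8.** *For $0\le t\le\tau$ there is a linear map $\tilde P_t:\mathcal T\to\mathcal T$ that can be applied at cost $\preceq K^d$, such that $\tilde P_t-\Pi P_t$ has negligible $L^2$ operator norm on $\mathcal T$.*

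*Proof.* Let $v\in\mathcal T$ with $\|v\|_2=1$. Then $v$ has size $(\lambda K)^{d/2}$ at scale $\lambda K$. Put $T_i(z)g=g\circ\psi_i(z)$. By Lemmas 6 and 7, $P_tv$ differs negligibly in the supremum norm from
$$\int_Q\tilde p(z)\,T_0(1)T_1(z_1)\cdots T_D(z_D)v\,dz.$$

*Separation of variables.* On the cube with corner $y$, write $\tilde p(y+z)=\sum_\beta c_{y,\beta}z^\beta$. On each cube the integrand is Lipschitz in $z$, with constant at most a fixed power of $\lambda$. So for $\ell$ large, the Riemann sum of mesh $h=b^{-\ell-1}$ has negligible error. This sum equals
$$\sum_{y,\beta}c_{y,\beta}\,T_0(1)\prod_{i=1}^D\Big(T_i(y_i)\,h\sum_{n<b^\ell}(nh)^{\beta_i}T_i(nh)\Big)v,\tag{9}$$
with the factors ordered from left to right. By (8), evaluating (9) takes $O(b^{2D+1})=O(\lambda)$ substitutions $T_i(z)$ and linear operations.

*Discretization.* Store functions on the grid of mesh $(4\lambda^2K)^{-1}$. To apply $T_i(z)$, compute $\psi_i(z)x$ at each grid point $x$ and interpolate there locally with degree $n'$. This operation is linear. It is bounded by $C_{n'}$ in the maximum norm and costs $O(1)$ per grid point.

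To estimate the error, expand (9), with (8) inserted, into a linear combination of chains of substitutions. Each chain has length at most $1+D(\ell+1)$. The absolute values of the coefficients sum to at most a fixed power of $\lambda$, independent of $n'$. By linearity, the computed result is the same combination of discretized chains.

By Lemma 7, every exact intermediate function in a chain has size $(\lambda K)^{d/2}$ at scale $\lambda K$. Each chain therefore has error $C_{n'}(\lambda K)^{d/2}\lambda^{-n'}$, plus a negligible error from computing the flows. Choosing $n'$ large gives the grid values of $P_tv$ with negligible error.

*Projection.* Apply the fast Fourier transform (FFT) and truncate to $\mathcal T$. The aliasing error is negligible by Lemma 3 and (5) at scale $\lambda K$. The initial grid values of $v$ also come from the FFT. The total cost is $O(\lambda(\lambda^2K)^d)$. ∎

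**Proposition 9.** *From data on $K^{-1}\mathbb Z^d$ one can compute, with negligible error, $I_K$ at cost $\preceq K^{d+2}$ and $J_{K,M}$ at cost $\preceq K^dM^2$.*

*Proof.* By Lemma 3, every exact function $g$ below has size at most a fixed power of $\lambda$ at scale $K$. Say that $\tilde g\in\mathcal T$ *represents* $g$ if $\|\tilde g-g\|_2$ is negligible. By (5) and Bernstein's inequality, any fixed number of derivatives of $\tilde g-g$ are then uniformly negligible. So the FFT gives representations of the interpolated data, of derivatives and of products at cost $\preceq K^d$. Point values can also be read off.

By (4), (5) and Proposition 8, for $t\le\tau$,
$$\|\tilde P_t\tilde g-P_tg\|_2\le e^{C\tau}\|\tilde g-g\|_2+\text{negligible}.\tag{10}$$
Errors therefore remain negligible over $1/\tau=\lambda^4M^2$ steps. We obtain representations of $u(t)=P_tf_M$ at all multiples of $\tau$, at cost $\preceq K^dM^2$. Taking $M=K$ gives $I_K$.

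Next, $J_{K,M}$ is the value at $x=0$ of $w(1)$, where
$$w(t)=P_tF_K+\int_0^tP_vB_Ku(t-v)\,dv.$$
This function satisfies
$$w(t+\tau)=P_\tau w(t)+\int_0^\tau P_vB_Ku(t+\tau-v)\,dv.$$
The derivative $\partial_t^au=(L^M)^au$ has size $HM^{2a}$ at scale $M$, and $\tau M^2=\lambda^{-4}$. By Taylor's formula with $n$ large, the last integral differs negligibly from
$$\sum_{a<n}\frac{(-1)^a}{a!}\int_0^\tau v^aP_vg_a\,dv,\qquad g_a=B_K(L^M)^au(t+\tau).$$

We can represent each $g_a$. Replace the integrals by Riemann sums of mesh $\tau\lambda^{-\ell}$ with $\ell$ large. Evaluate these sums by (8) with base $\lambda$, using $\tilde P$ in place of $P$. This takes $O(\lambda)$ applications of Proposition 8, in chains of length $\ell$. By (10) the error is negligible, and it remains so in the recursion for $w$. ∎

## 5. Monte Carlo for the remainders

**Proposition 10.** *A term at scale $K$ of fixed length and weight $\omega$ has modulus at most $CH\omega$. It has an estimator with negligible bias and with standard deviation at most $CH\omega$ plus a negligible amount. Drawing $n_0$ independent samples has*
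$$\text{cost}\preceq n_0K^{4/s},\qquad \text{number of evaluations}\preceq n_0+\min\{K^{2d/s},\,n_0K^{4/s}\}.$$

*Proof.* **An exact estimator.** Draw $(t_0,\dots,t_n)$ uniformly from the simplex. Let $\Phi_i$ denote composition with $\phi^{M_i}_{t_i}$, using independent Brownian motions. Put
$$Y=\frac1{n!}\big(\Phi_0\mathcal B_1\Phi_1\cdots\mathcal B_n\Phi_ng\big)(0).$$
The moment bounds in Lemma 3 justify differentiation under the expectation. So $\mathbb EY$ equals the term.

Condition on the times and apply Lemma 3 from right to left. For $n\ge1$, the function $\Phi_ng$ has 2-size $H\gamma$, so $\mathcal B_n\Phi_ng$ has size $H\gamma\beta_n$. Each further $\mathcal B_i\Phi_i$ multiplies the size by $K^2\beta_i$. Thus $\|Y\|_{L^2(\mathbb P)}\le CH\omega$. This bound is immediate for $n=0$.

**Coarse flows.** Let $M_*$ be the least power of two such that $M_*^s\ge\lambda HK^2$ or $M_*=K$. Then $M_*\preceq K^{2/s}$.

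Apply (6) with $M=M_*$ repeatedly to every semigroup of scale above $M_*$. Each inserted operator multiplies the weight by $K^2HM_*^{-s}\le1/\lambda$. Discard a term once it has $\ell$ insertions. By the bound just proved, the discarded terms total $O(H\omega\lambda^{-\ell})$, which is negligible.

There remain $O(1)$ terms of weight at most $\omega$, in which all semigroups have scale at most $M_*$. We treat each separately.

**Removing derivatives.** In $Y$, replace the derivatives in each $\mathcal B_i$ by forward difference quotients of step $h$. Call the result $Y_h$. A difference quotient is an average of translates of the derivative. So the size bounds persist, and replacing one operator at a time gives
$$\|Y_h-Y\|_{L^2(\mathbb P)}\le ChKH\omega.$$
Take $h$ to be a large negative power of $\lambda$.

Now $Y_h$ is a sum of $O(1)$ products, with prefactors $O(h^{-2n})$. Each product evaluates $g$ and coefficients of the $\mathcal B_i$ along one trajectory. This trajectory follows the successive flows and is translated by $O(h)$ between them. All trajectories use the same noise.

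**Simulation.** Split the time intervals into $O(\lambda^4M_*^2)$ steps of length at most $\lambda^{-4}M_*^{-2}$. In each step draw one $\tilde Z$ by Lemma 6 and move all trajectories by the computed map $\Psi_{\tilde Z}$.

For the analysis, couple $\tilde Z$ maximally with the vector $Z$ of that step, independently across steps. The event $\tilde Z\ne Z$ has negligible probability, and all displacements have bounded fourth moments. By Lemma 7, the one-step error is negligible in $L^2(\mathbb P)$, uniformly in the starting point.

The exact evolution after any step is independent of the past and is $C$-Lipschitz in $L^2(\mathbb P)$. By telescoping, the global error is at most $C$ times the sum of the one-step errors. The evaluated functions are bounded and Lipschitz, with constants at most fixed powers of $\lambda$. Prescribing the one-step accuracy after $h$ therefore makes the error in $Y_h$ negligible.

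A sample costs $\preceq M_*^2\preceq K^{4/s}$. The flows use data only on $M_*^{-1}\mathbb Z^d$. These data can be tabulated once or queried as needed. Each sample uses $O(1)$ further values. ∎

## 6. Proof of Theorem 1

### Part (a)

Let $N$ and $K_{\max}$ be the least powers of two with
$$N\ge\varepsilon^{-2/(2r+d)},\qquad H^2K_{\max}^{-r}\le\varepsilon.$$
By (3) it suffices to estimate
$$I_{K_{\max}}=I_1+\sum_{K=2,4,\dots,K_{\max}}(I_K-I_{K/2}).$$
There are $O(\log(1/\varepsilon))=O(\lambda)$ levels, so error $C\varepsilon/\lambda$ per level is enough. Proposition 9 gives $I_1$. For a term of weight $\omega$, we average $\lceil(\lambda H\omega/\varepsilon)^2\rceil$ samples from Proposition 10, which gives this error.

**Levels $K\le N$.** Put
$$\bar M=(N/K)^{r/s}K^{2/s},$$
and let $M$ be the least power of two with $M\ge\bar M$. If $M>K/2$, compute $I_K$ and $I_{K/2}$ by Proposition 9. Otherwise compute $J_{K,M}$ by Proposition 9 and sample the four remainder terms of Lemma 4.

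These terms have weight at most $H^3N^{-r}$. They need $\preceq N^{-2r}\varepsilon^{-2}\le N^d$ samples. Since $s>2$, sampling uses $\preceq N^d$ evaluations and has cost $\preceq N^{d+4/s}$.

The deterministic computations use only the grid $N^{-1}\mathbb Z^d$. Their cost is $\preceq K^d\min(K,\bar M)^2$. This expression increases up to $K_c=N^{r/(r+s-2)}$, where $\bar M=K$. Beyond $K_c$ it is proportional to $K^{d+(4-2r)/s}$. The last exponent is nonnegative unless $d=1$ and $2r>s+4$. Hence the maximum is $N^{d+4/s}$, or $K_c^3$ in the exceptional case. In both cases it equals $N^{d_*}$, and $d_*\ge d+4/s$.

**Levels $K>N$.** Sample the two terms of weight at most $H^2K^{-r}$ from Lemma 4. Since $K_{\max}^r\preceq\varepsilon^{-1}$, the number of samples satisfies
$$n_K\preceq\varepsilon^{-2}K^{-2r}\le N^{d+2r}K^{-2r}\le N^d.$$
As $rs\ge2$, the cost is $\preceq N^{d+2r}K^{4/s-2r}\le N^{d+4/s}$.

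For the number of evaluations there are two cases. If $K\le N^{s/2}$, then $K^{2d/s}\le N^d$. If $K>N^{s/2}$, then
$$n_KK^{4/s}\preceq N^{d+2r+2-rs}\le N^d,$$
because $r(s-2)\ge2$.

Altogether we use $\preceq N^d$ evaluations, at total cost $\preceq N^{d_*}$. Choosing $\eta$ small proves (a).

### Part (b)

All queries in (a) lie on the finite grid of mesh $1/K_{\max}$ in the torus. Round the answers to multiples of $K_{\max}^{-s}$. This changes $\partial^\alpha g_K$ by $O(K^{|\alpha|-s})$ for $K\le K_{\max}$. So all estimates derived from (1) persist, and with them the proof of (a).

There are now finitely many transcripts of queries and answers. Given a transcript, the conditional law of the next query does not depend on the input. Neither does the conditional mean of the output, given a complete transcript.

Precompute these laws and means and store them in a tree. Draw each query by bisection at cost $O(\log(1/\varepsilon))$, and return the stored mean. By Jensen's inequality the error does not increase. This proves (b).

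### Part (c)

Let $N$ be the least power of two with $\lambda H^4N^{-r}\le\varepsilon$. Use only the levels $K\le N$, treated as in (a), and omit the remainder terms. By Proposition 10 each omitted term is at most $CH^4N^{-r}\le C\varepsilon/\lambda$. By (3) the total error is $O(\varepsilon)$. The cost is $\preceq N^{d_*}\preceq\varepsilon^{-d_*/r}$.

### Part (d)

Return to $\mathbb R^d$. For a small constant $a>0$ take
$$dX^1=a\,dW^1,\qquad dX^i=aX^{i-1}\,dt\quad(2\le i\le d).$$
Then $X_1^i=a^i\int_0^1\frac{(1-t)^{i-1}}{(i-1)!}\,dW_t^1$. So $X_1$ is a nondegenerate Gaussian vector, and its density is bounded below on $[0,1]^d$.

Suppose an algorithm uses at most $n$ evaluations. Put $q=\lceil(2n)^{1/d}\rceil$ and fix a nonzero bump $0\le\varphi\in C_c^\infty((0,1)^d)$. For small $a$, all the functions
$$f(x)=a\,q^{-r}\sum_{j\in\{0,\dots,q-1\}^d}\xi_j\,\varphi(qx-j),\qquad \xi_j=\pm1,$$
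are admissible. Each bump contributes at least $C^{-1}q^{-r-d}$ in modulus to $I$. At least $n$ of the signs are never observed.

Choose the signs independently and uniformly. Given the algorithm's random numbers and observations, the unobserved signs remain independent and uniform. The mean square error, averaged over the signs, is therefore at least
$$C^{-1}nq^{-2r-2d}\ge C^{-1}n^{-1-2r/d}.$$

For a deterministic algorithm, changing all unobserved signs from $+1$ to $-1$ leaves the output unchanged. It changes $I$ by at least $C^{-1}n^{-r/d}$. Both lower bounds follow. ∎
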